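\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\dist}{dist}

\title{Badly approximable systems of forms\\ and transversal resonant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a non-singular system of at most $d-2$ homogeneous functions on $\R^d$, of any degrees. We consider those $g\in\SL_d(\R)$ for which the values of $f\circ g$ at integer points stay away from zero at the critical rate. We prove that they form a set of full Hausdorff dimension, for every choice of weights. For such systems this answers a question of Kleinbock and Skenderi. The result is deduced from a general theorem on resonant sets of arbitrary codimension which cross one another transversally. Further applications concern star bodies with fractal asymptotic cones and orbits of groups of rotations.

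\medskip\noindent
\emph{Keywords:} badly approximable forms, Hausdorff dimension, admissible lattices, Hecke operators.\\
\emph{MSC:} 11J83, 11J25, 11H16, 28A80.
\end{abstract}

\section{Introduction}

\subsection{The setup and the problem}

Let $f=(f_1,\dots,f_\ell):\R^d\to\R^\ell$, where $f_i$ is positively homogeneous of degree $\nu_i>0$. Let $\mathbf w=(w_1,\dots,w_\ell)$ be a vector of positive weights and put
\[
\Bad(f,\mathbf w):=\Big\{g\in\SL_d(\R):\ \inf_{u\in\Z^d\setminus\{0\}}\ \max_{1\le i\le \ell}\ |u|^{w_i-\nu_i}\,|f_i(gu)|>0\Big\}.
\]

Under the conditions of \S\ref{cond}, the region $|f_i(y)|<|y|^{\nu_i-w_i}$ $(1\le i\le\ell)$ meets the shell $R\le |y|\le 2R$ in a set of volume comparable to $R^{\,d-\sum w_i}$. By Siegel's mean value theorem \cite{Si}, the set $\Bad(f,\mathbf w)$ therefore has full measure when $\sum w_i>d$. By a theorem of Schmidt \cite{S60}, it is null when $\sum w_i\le d$. The weights are called \emph{critical} if
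\begin{equation}\label{crit}
w_1+\dots+w_\ell=d .
\end{equation}

The almost everywhere theory of such inequalities was developed for polynomials by Athreya and Margulis \cite{AM} and by Kelmer and Yu \cite{KY}, and for general systems by Kleinbock and Skenderi \cite{KS}. In \cite[\S5]{KS} the latter authors ask for the dimension of the exceptional null set. They suggest that a critical exponent may produce an analogue of the badly approximable numbers, of full Hausdorff dimension or even winning.

When $f$ is linear, this is the theory of badly approximable systems of linear forms \cite{S69,KW10}. Binary quadratic forms and some generalizations of them are treated in \cite{KW15,AGK}. In all these cases the problem can be phrased in terms of the orbits of a one-parameter group on the space of lattices. No such description is available for a general $f$. Our aim is to establish full dimension without it.

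\subsection{The conditions on the setup}\label{cond}

Let $V:=\{y\in\R^d\setminus\{0\}:f(y)=0\}$. We assume that $V$ is not empty and impose two conditions.

\begin{enumerate}[(A)]
\item The map $f$ is of class $C^1$ on $\R^d\setminus\{0\}$, and its derivative has rank $\ell$ at every point of $V$.
\item $\ell\le d-2$.
\end{enumerate}

Condition (A) says that the cone $V$ is non-singular over the reals. Condition (B) says that the rays of $V$ form a family of positive dimension.

\subsection{The result}

A subset of a manifold is \emph{thick} if its intersection with every non-empty open set has full Hausdorff dimension.

\begin{thm}\label{main}
Let $f$ satisfy {\rm(A)} and {\rm(B)}, and let $\mathbf w$ satisfy \eqref{crit}. Then $\Bad(f,\mathbf w)$ is thick in $\SL_d(\R)$. In particular,
\[
\dim\Bad(f,\mathbf w)=d^2-1 .
\]
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}[(i)]
\item The functions $f_i$ need not be polynomials, and no relation between their degrees and $d$ is required.
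\item The theorem settles the dimension part of the question in \cite{KS} for systems satisfying (A) and (B). It does not cover singular systems or the case $\ell=d-1$, and we do not prove a winning property.
\item The proof uses a Cantor construction of the kind introduced by Peres and Schlag \cite{PS} and by Badziahin and Velani \cite{BV}. The loss at each level is estimated by looking back to an earlier level. In those papers the long look-back costs a logarithmic factor in the rate of approximation. Here it is avoided because the sets $\{g:f(gu)=0\}$ point in many directions.
\end{enumerate}

\subsection{Two basic examples}

Let $d\ge4$. Let $L$ be a non-zero linear form, and let $Q$ be a quadratic form whose restriction to $\ker L$ is indefinite and non-degenerate. Then $f=(Q,L)$ satisfies (A) and (B). So if $a,b\ge0$ and $a+b=d-3$, there is a thick set of $g$ such that
\[
\max\big\{|u|^{a}|Q(gu)|,\ |u|^{b}|L(gu)|\big\}\ge c(g)>0\qquad(u\in\Z^d\setminus\{0\}).
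\]

A principal example in \cite{KS} is $f(y)=\sum_{i\le p}|y_i|^{\nu}-\sum_{i>p}|y_i|^{\nu}$ with $0<p<d$. It satisfies (A) and (B) for every real $\nu>1$ and every $d\ge3$. We obtain a thick set of $g$ such that $|f(gu)|\ge c(g)\,|u|^{\nu-d}$ for all non-zero $u\in\Z^d$.

\section{A general framework}

We write $|Y|$ for the Lebesgue measure of a set $Y$, and $Y^{(\delta)}$ for its closed $\delta$-neighbourhood. For a linear map $L$, let $s(L)$ be the radius of the largest ball about the origin that is contained in the image of the unit ball.

Fix positive integers $D,q,t$, and put $\Omega:=[0,1]^D$ and $U:=(-1,2)^D$. For each integer $e\ge1$ let $J(e)$ be a finite index set, possibly empty. To every $\alpha\in J(e)$ we attach
\begin{itemize}
\item a smooth map $\pi_\alpha:U\to\R^q$,
\item a non-empty set $Z_\alpha\subset\R^q$,
\item a \emph{direction} $v_\alpha\in[0,1)^t$.
\end{itemize}
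The \emph{resonant sets} are the sets $\pi_\alpha^{-1}(Z_\alpha)$. We are concerned with
\[
\Bad^*:=\Big\{x\in\Omega:\ \liminf_{e\to\infty}\ \min_{\alpha\in J(e)}\ 2^{e}\dist(\pi_\alpha(x),Z_\alpha)>0\Big\},
\]
where the minimum over an empty set is $+\infty$.

To count resonant sets near a point we use the kernel $\kappa_n(z):=c_q2^{qn}\exp(-2^n|z|)$ on $\R^q$, with $c_q$ chosen so that $\int\kappa_n=1$. For $\alpha\in J(e)$ and $n\le e$ put
\[
E_\alpha:=Z_\alpha^{(2^{-e})},\qquad \phi_{\alpha,n}(x):=(1_{E_\alpha}*\kappa_n)(\pi_\alpha(x)).
\]
A \emph{cell of order $k$} is a half-open dyadic subcube of $[0,1)^t$ of side $2^{-k}$. For a cell $C$ let
\[
F_{C,n}:=\sum_{\alpha\in J(e),\ v_\alpha\in C}\phi_{\alpha,n},
\qquad F_n:=\sum_{\alpha\in J(e)}\phi_{\alpha,n}.
\]
The value of $e$ will be clear from the context. Finally, write $\theta_{\alpha\beta}:=|v_\alpha-v_\beta|$.

\subsection{The conditions on the framework}

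We suppose that there are constants $A\ge1$ and $0<\sigma\le1$, and a function $\omega(e)=2^{o(e)}$, with the following properties.

\begin{enumerate}
\item[(A*)] For each $i\ge1$, the derivatives of order $i$ of the maps $\pi_\alpha$ are bounded uniformly in $\alpha$.
\item[(B*)] For all $\alpha$, all $z\in\R^q$ and all $0<\delta\le\rho$,
\[
|Z_\alpha^{(\delta)}\cap B(z,\rho)|\le A(\delta/\rho)^\sigma\rho^q .
\]
\item[(C*)] For all $x\in U$ and all distinct $\alpha,\beta\in J(e)$,
\[
\dist(\pi_\alpha(x),Z_\alpha)+\dist(\pi_\beta(x),Z_\beta)+s\big(d_x(\pi_\alpha,\pi_\beta)\big)\ge \theta_{\alpha\beta}/A .
\]
Also, $\dist(\pi_\alpha(x),Z_\alpha)+s(d_x\pi_\alpha)\ge1/A$ for every $\alpha$.
\end{enumerate}

Thus the resonant sets have positive codimension, and two of them with different directions are transversal wherever they meet. The last two conditions are required for $0\le k\le e/4$ and $e/2\le n\le e$.

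\begin{enumerate}
\item[(D*)] For every cell $C$ of order $k$,
\[
\big|\{x\in U:F_{C,n}(x)>A2^{-\sigma k}\}\big|\le\omega(e)\,2^{Ak-\sigma(e-n)} .
\]
\item[(E*)] Summing over $\alpha,\beta\in J(e)$, we have
\[
\int_U\ \sum_{\alpha\ne\beta,\ \theta_{\alpha\beta}\le2^{-k}}\phi_{\alpha,n}\,\phi_{\beta,n}\le\omega(e)\,2^{-\sigma k}.
\]
\end{enumerate}

These two conditions involve only averages over the whole of $U$. In the applications they come from second moment estimates.

\subsection{The general result}

\begin{thm}\label{gen}
If {\rm(A*)} to {\rm(E*)} hold, then $\dim\Bad^*=D$.
\end{thm}

Theorem \ref{main} is deduced from Theorem \ref{gen} in \S\ref{lattices}.

\section{Preliminaries}

In this section and the next, implied constants depend only on the data of the framework, and $e$ is large.

\begin{lem}\label{basic}
Let $\alpha\in J(e)$, $x,y\in U$ and $p\le n\le e$. Then:
\begin{enumerate}[\rm(i)]
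\item $\phi_{\alpha,n}(y)\le\exp\big(O(2^n|x-y|)\big)\,\phi_{\alpha,n}(x)$;
\item $\phi_{\alpha,n}(x)\le2^{q(n-p)}\exp\big(-(2^n-2^p)\dist(\pi_\alpha(x),E_\alpha)\big)\,\phi_{\alpha,p}(x)$;
\item $\phi_{\alpha,n}(x)\ll2^{-\sigma(e-n)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow on comparing the kernels pointwise, with (A*) used in (i). For (iii), condition (B*) gives
\[
\phi_{\alpha,n}(x)\ll2^{qn}\sum_{i\ge1}\exp(-i)\,\big|E_\alpha\cap B(\pi_\alpha(x),i2^{-n})\big|\ll2^{-\sigma(e-n)} .\qedhere
\]
\end{proof}

A \emph{cube of level $p$} is a closed dyadic subcube $P$ of $\Omega$ of side $2^{-p}$. Its centre is denoted by $x_P$, and $\lambda P$ is the concentric cube of side $\lambda2^{-p}$. Fix a smooth function $\chi:\R^D\to[0,1]$ that equals $1$ on $[-2,2]^D$ and vanishes outside $[-3,3]^D$. Put $\chi_P(x):=\chi(2^p(x-x_P))$.

The next lemma is where transversality is used. It shows that the correlation of two resonant sets inside a cube hardly depends on the scale at which they are smoothed.

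\begin{lem}[Correlation Lemma]\label{corr}
There is a constant $B\ge2$ with the following property. Let $P$ be a cube of level $p\ge e/2$, and let $p<n\le a,b,a',b'\le e$.
\begin{enumerate}[\rm(i)]
\item If $\alpha,\beta\in J(e)$ and $\theta:=\theta_{\alpha\beta}\ge2^{-e/4}$, then
\[
\Big|\int\chi_P\,(\phi_{\alpha,a}\phi_{\beta,b}-\phi_{\alpha,a'}\phi_{\beta,b'})\Big|
\ll 2^{p-n}\theta^{-B}\,|P|\,\phi_{\alpha,p}(x_P)\,\phi_{\beta,p}(x_P).
\]
\item If $\alpha\in J(e)$, then $\int\chi_P\,\phi_{\alpha,a}\ll|P|\,\phi_{\alpha,p}(x_P)$.
\item If $\dist(\pi_\alpha(x_P),Z_\alpha)\le1/(2A)$, then the image of the measure $\chi_P\,dx$ under $\pi_\alpha$ has density $O(2^{qp}|P|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $\dist(\pi_\alpha(x_P),Z_\alpha)\ge\theta/(3A)$. On the support of $\chi_P$ we then have $\dist(\pi_\alpha(x),E_\alpha)\ge\theta/(4A)$. So Lemma \ref{basic}(i) and (ii) give
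\[
\phi_{\alpha,a}(x)\phi_{\beta,b}(x)\ll2^{2qe}\exp\big(-2^p\theta/(4A)\big)\,\phi_{\alpha,p}(x_P)\phi_{\beta,p}(x_P).
\]
Since $2^p\theta\ge2^{e/4}$, the numerical factor is at most $2^{-e}$. The same bound holds for $a',b'$, and (i) follows. The argument also applies with $\alpha$ and $\beta$ interchanged.

By (C*) we may now assume that $\Pi:=(\pi_\alpha,\pi_\beta)$ satisfies $s(d_{x_P}\Pi)\ge\theta/(3A)$. By (A*), $s(d_x\Pi)\ge\theta/(4A)$ on the support of $\chi_P$. Let $Y_1,\dots,Y_{2q}$ be the columns of $d\Pi^{T}(d\Pi\,d\Pi^{T})^{-1}$. These vector fields, and their derivatives of order at most $2q+1$, are bounded by a fixed power of $1/\theta$, up to a constant. For any test function $\psi$ on $\R^{2q}$,
\[
\int\chi_P\,(\partial_i\psi)\circ\Pi=\int\chi_P\,Y_i(\psi\circ\Pi)=-\int\operatorname{div}(\chi_PY_i)\ \psi\circ\Pi .
\]

Let $h$ be the image of $\chi_P\,dx$ under $\Pi$. Iterating this identity shows that every derivative of $h$ of order $2q+1$ is a measure of total variation
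\[
\ll\Lambda:=\theta^{-B}2^{(2q+1)p}|P|,
\]
for a suitable constant $B$. Since $h$ has compact support, $\partial_ih$ is recovered by integrating $\partial_1\cdots\partial_{2q}\partial_ih$ over an orthant. Hence $h$ is a Lipschitz function with constant $O(\Lambda)$. It is supported within $O(2^{-p})$ of $z_0:=\Pi(x_P)$.

For $z=(z',z'')\in\R^q\times\R^q$ write $\|z\|:=|z'|+|z''|$. The difference $h(z-y)-h(z)$ vanishes unless $\|z-z_0\|\le\|y\|+O(2^{-p})$. Therefore
\[
|h(z-y)-h(z)|\ll\Lambda\,\|y\|\exp\big(2^p\|y\|-2^p\|z-z_0\|\big).
\]
Integrate this against $(\kappa_a\otimes\kappa_b)(y)$. Since $a,b\ge n>p$, we obtain
\[
|h*(\kappa_a\otimes\kappa_b)-h|(z)\ll2^{p-n}\theta^{-B}|P|\,(\kappa_p\otimes\kappa_p)(z-z_0).
\]
Now integrate over $z\in E_\alpha\times E_\beta$. This gives
\[
\int\chi_P\,\phi_{\alpha,a}\phi_{\beta,b}=\int_{E_\alpha\times E_\beta}h\ +\ O\big(2^{p-n}\theta^{-B}|P|\,\phi_{\alpha,p}(x_P)\phi_{\beta,p}(x_P)\big).
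\]
The main term does not depend on $a$ and $b$, which proves (i).

(iii) Here (C*) gives $s(d_x\pi_\alpha)\gg1$ on the support of $\chi_P$. Let $h$ be the image of $\chi_P\,dx$ under $\pi_\alpha$. The same integration by parts shows that $\partial_1\cdots\partial_qh$ has total variation $O(2^{qp}|P|)$, and this bounds $h$.

(ii) In the situation of (iii), the density $h$ is supported within $O(2^{-p})$ of $\pi_\alpha(x_P)$. So $h*\kappa_a(z)\ll|P|\,\kappa_p(z-\pi_\alpha(x_P))$, and we integrate over $E_\alpha$. In the remaining case the bound follows from Lemma \ref{basic}, as at the start of the proof.
\end{proof}

\section{Proof of Theorem \ref{gen}}

We construct nested compact sets $K_N$, each keeping almost all of the measure of the one before. The resonant sets indexed by $J(e)$ are removed at about level $e$. This is cheap provided that the densities $F_{C,n}$ have remained bounded as $n$ increased towards $e$.

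While $e-n$ is comparable to $e$, this is ensured by (D*). After that we control the increments $F_{C,n}-F_{C,n-1}$ by a second moment estimate, sorting the pairs of resonant sets by angle in the manner of C\'ordoba \cite{Co}. Pairs at a large angle are almost orthogonal by Lemma \ref{corr}. Pairs at a small angle have little total weight, because of the bounds already secured for small cells at earlier levels.

\subsection{The Cantor-type set}

Put
\[
\eta:=\frac{\sigma}{8(4+3D+t+A)},\qquad H:=\Big\lceil\frac{B+2}{\eta}\Big\rceil .
\]
Fix $0<\varepsilon\le\sigma/(64H)$, and suppose for a contradiction that $\dim\Bad^*<D-\varepsilon$. Let $\varepsilon_1:=3^{-D-1}(1-2^{-\varepsilon})$. Then $\Bad^*$ is covered by a family $\mathcal G$ of cubes with
\begin{equation}\label{cover}
\sum_{G\in\mathcal G}(\text{side of }G)^{D-\varepsilon}\le\varepsilon_1 .
\end{equation}

Large integers $m_0$, $r$ and $e_0$ will be chosen later, in that order. No implied constant depends on them or on $\varepsilon$. For $e\ge e_0$ let
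\[
I=I(e):=\lfloor e/(8H)\rfloor,\qquad T(e,m):=e-m-\lceil\eta m\rceil\quad(m_0\le m\le2HI).
\]
We take $e_0$ so large that $I>m_0$. Then $e\le16HI$ and $T(e,m)\ge e/2$. Define exceptional sets $X(e,m)\subset U$ as follows.

\begin{itemize}
\item For $I\le m\le2HI$, a point $y$ lies in $X(e,m)$ if
\[
F_{C,e-m}(y)>2A\,2^{-\sigma k}
\]
for some cell $C$ of some order $k\le\eta m$.
\item For $m_0\le m<I$, a point $y$ lies in $X(e,m)$ if
\[
|F_{C,e-m}(y)-F_{C,e-m-1}(y)|>2^{-2\eta m}
\]
for some cell $C$ of order at most $\eta m$.
\end{itemize}

Let $K_0:=\Omega$. Given $K_{N-1}$, divide it into cubes $Q$ of level $N$. Discard $Q$ in each of the following cases.
\begin{enumerate}
\item[(R1)] The cube $7Q$ meets $X(e,m)$ for some $e\ge e_0$ and $m$ with $T(e,m)=N$.
\item[(R2)] The integer $e:=N-r$ is at least $e_0$, and $\dist(\pi_\alpha(x),Z_\alpha)\le2^{-N}$ for some $x\in Q$ and some $\alpha\in J(e)$.
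\item[(R3)] The cube $Q$ meets a member of $\mathcal G$ of level $N$.
\end{enumerate}
Let $K_N$ be the union of the remaining cubes.

\begin{lem}\label{inv}
Let $e\ge e_0$ and $m_0\le m\le2HI$. Let $P\subset K_p$ be a cube of level $p\ge T(e,m)$. Then for every cell $C$ of order $k\le\eta m$,
\[
F_{C,e-m}\ll2^{-\sigma k}\quad\text{on }7P .
\]
In particular, $F_{e-m}\ll1$ on $7P$.
\end{lem}

\begin{proof}
Let $m\le m'\le2HI$, and let $Q$ be the cube of level $T(e,m')$ containing $P$. Then $7P\subset7Q$, so $7P$ misses $X(e,m')$ by (R1). This proves the lemma when $m\ge I$. When $m<I$, summing the increments gives
\[
F_{C,e-m}\le2A\,2^{-\sigma k}+\sum_{m'\ge m}2^{-2\eta m'}\ll2^{-\sigma k}\quad\text{on }7P.\qedhere
\]
\end{proof}

We shall prove by induction that
\begin{equation}\label{ind}
|K_N|\ge2^{-\varepsilon}|K_{N-1}|\qquad(N\ge1).
\end{equation}
Assume this for all levels below $N$. Then
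\begin{equation}\label{back}
|K_p|\le2^{\varepsilon(N-p)}|K_{N-1}|\qquad(0\le p<N).
\end{equation}
If $N\le e$, the case $p=0$ gives $1\le2^{\sigma I/4}|K_{N-1}|$. Since $\omega(e)\ll2^{\sigma I/4}$, it follows that
\begin{equation}\label{root}
\omega(e)\ll2^{\sigma I/2}|K_{N-1}|\qquad(N\le e).
\end{equation}

\subsection{The measure removed by (R1)}

\begin{lem}\label{R1}
Let $T(e,m)=N$. The cubes discarded at level $N$ on account of $X(e,m)$ have total measure $\ll2^{-\sigma m/4}|K_{N-1}|$.
\end{lem}

\begin{proof}
Write $n:=e-m$ and let $W$ be the union of the cubes in question. We use throughout that the cubes $9Q$ have bounded overlap.

\medskip\noindent\emph{Case 1: $m\ge I$.}
Let $Q\subset W$. By Lemma \ref{basic}(i), the cube $9Q$ contains a ball of radius $\gg2^{-n}$ on which $F_{C,n}>A2^{-\sigma k}$, for some cell $C$ of order $k\le\eta m$. This ball has measure $\gg2^{-D\eta m}|Q|$. There are $2^{tk}$ cells of order $k$, so (D*) gives
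\[
|W|\ll2^{D\eta m}\,\omega(e)\sum_{k\le\eta m}2^{(t+A)k-\sigma m}\ll\omega(e)\,2^{-7\sigma m/8}.
\]
The result follows from \eqref{root}, since $I\le m$.

\medskip\noindent\emph{Case 2: $m<I$.}
Put $\Delta_\alpha:=\phi_{\alpha,n}-\phi_{\alpha,n-1}$ and $\Delta_C:=F_{C,n}-F_{C,n-1}$. Lemma \ref{basic}(ii) shows that
\begin{equation}\label{delta}
\phi_{\alpha,n}+|\Delta_\alpha|\ll\phi_{\alpha,n-1}.
\end{equation}

Let $Q\subset W$. There are $y\in7Q$ and a cell $C$ of order at most $\eta m$ with $|\Delta_C(y)|>2^{-2\eta m}$. Since $T(e,m+1)\le N-1$, Lemma \ref{inv} applies to the parent of $Q$ and gives $F_{n-1}(y)\ll1$. By \eqref{delta} and Lemma \ref{basic}(i),
\[
|\Delta_C(y')-\Delta_C(y)|\ll2^n|y'-y|\qquad\text{for }|y'-y|\le2^{-n}.
\]
So $|\Delta_C|\ge2^{-2\eta m-1}$ on a ball in $9Q$ of radius $\gg2^{-n-2\eta m}$. Hence
\[
\int_{9Q}\Delta_C^2\gg2^{-(4+3D)\eta m}|Q|\ge2^{-\sigma m/8}|Q| .
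\]

Put $p:=e-Hm$, and let $\Psi:=\sum\chi_P$, where $P$ runs over the cubes of level $p$ in $K_p$. Then $\Psi\ll1$. Since $p\le N-2$, we also have $\Psi\ge1$ on each $9Q$. Therefore
\begin{equation}\label{W}
|W|\ll2^{\sigma m/8}\sum_{k\le\eta m}S_k,\qquad\text{where }\ S_k:=\int\Psi\sum_{C\text{ of order }k}\Delta_C^2 .
\end{equation}
Expand $S_k$ as the sum of $\int\Psi\Delta_\alpha\Delta_\beta$ over the pairs $\alpha,\beta$ whose directions lie in a common cell of order $k$. We divide these pairs into four classes. By Lemma \ref{inv}, $F_p(x_P)\ll1$ for each of the cubes $P$.

\smallskip\noindent\emph{(a) The pairs with $\alpha=\beta$.}
By \eqref{delta} and Lemma \ref{basic}(iii), $\Delta_\alpha^2\ll2^{-\sigma m}\phi_{\alpha,n-1}$. By Lemma \ref{corr}(ii), these pairs contribute
\[
\ll2^{-\sigma m}\sum_P|P|\,F_p(x_P)\ll2^{-\sigma m}|K_p| .
\]

\smallskip\noindent\emph{(b) The pairs with $\theta_{\alpha\beta}>2^{-m}$.}
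The product $\Delta_\alpha\Delta_\beta$ is a sum of two differences of the kind estimated in Lemma \ref{corr}(i). Since $n-p=(H-1)m$ and $H\ge B+2$, these pairs contribute
\[
\ll2^{p-n}2^{Bm}\sum_P|P|\,F_p(x_P)^2\ll2^{-m}|K_p| .
\]

\smallskip\noindent\emph{(c) The pairs with $2^{-i-1}<\theta_{\alpha\beta}\le2^{-i}$, where $m\le i<I$.}
Fix $i$. Let $G_a$ be the sum of $\phi_{\alpha,a}\phi_{\beta,a}$ over all pairs in $J(e)$ with $\theta_{\alpha\beta}$ in this range. By \eqref{delta}, the contribution is $\ll\int\Psi G_{n-1}$. Put
\[
a_i:=e-Hi,\qquad p_i:=T(e,Hi)=a_i-\lceil\eta Hi\rceil .
\]
Then $e-2Hi\le p_i<p$ and $a_i\le n-1$. Let $P'$ run over the cubes of level $p_i$ in $K_{p_i}$. If $P\subset P'$, then $\chi_{P'}=1$ on the support of $\chi_P$. So $\Psi\ll\sum\chi_{P'}$.

Lemma \ref{inv}, with $e-p_i$ in place of $m$, gives $F_{p_i}(x_{P'})\ll1$. Thus Lemma \ref{corr}(i) yields
\[
\int\chi_{P'}G_{n-1}=\int\chi_{P'}G_{a_i}+O\big(2^{-\eta Hi+Bi}|P'|\big).
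\]
The error term is $O(2^{-i}|P'|)$ by the choice of $H$.

For a given $\alpha$, the directions $v_\beta$ occurring in $G_{a_i}$ lie in at most $3^t$ cells of order $i$. Since $i\le\eta Hi$, Lemma \ref{inv} applies to these cells with $Hi$ in place of $m$. It gives
\[
G_{a_i}\le3^t\,F_{a_i}\max_{C\text{ of order }i}F_{C,a_i}\ll2^{-\sigma i}
\]
on $7P'$, which contains the support of $\chi_{P'}$. Hence these pairs contribute $\ll2^{-\sigma i}|K_{p_i}|$.

\smallskip\noindent\emph{(d) The pairs with $\alpha\ne\beta$ and $\theta_{\alpha\beta}\le2^{-I}$.}
By \eqref{delta} and (E*), these contribute $\ll\omega(e)2^{-\sigma I}$.

\smallskip
Add the four estimates and apply \eqref{back} and \eqref{root}. Since $N\le e$, we get
\[
S_k\ll\Big(\sum_{i\ge m}2^{-\sigma i+2\varepsilon Hi}+2^{-\sigma I/2}\Big)|K_{N-1}|\ll2^{-\sigma m/2}|K_{N-1}| .
\]
By \eqref{W}, $|W|\ll m\,2^{-3\sigma m/8}|K_{N-1}|$, and the lemma follows.
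\end{proof}

\subsection{The measure removed by (R2)}

\begin{lem}\label{R2}
The cubes discarded at level $N$ by {\rm(R2)} have total measure $\ll2^{(q+1)m_0-\sigma r/2}|K_{N-1}|$.
\end{lem}

\begin{proof}
Let $e=N-r$ and $p:=e-m_0$, and let $P\subset K_p$ be a cube of level $p$. Suppose that $\alpha\in J(e)$ causes a subcube of $P$ to be discarded. Then $E_\alpha$ contains a ball of radius $2^{-e}$ within distance $O(2^{-p})$ of $\pi_\alpha(x_P)$. So $\phi_{\alpha,p}(x_P)\gg2^{-qm_0}$. Lemma \ref{inv} gives $F_p(x_P)\ll1$, so there are $O(2^{qm_0})$ such $\alpha$.

The subcubes of $P$ discarded because of $\alpha$ are mapped by $\pi_\alpha$ into
\[
Z_\alpha^{(O(2^{-N}))}\cap B\big(\pi_\alpha(x_P),O(2^{-p})\big).
\]
By (B*) and Lemma \ref{corr}(iii), their measure is $\ll2^{-\sigma r}|P|$. The total is therefore $\ll2^{qm_0-\sigma r}|K_p|$. Now apply \eqref{back}, noting that $N-p=m_0+r$ and $\varepsilon\le\sigma/2$.
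\end{proof}

\subsection{Completion of the proof}

By \eqref{cover} and \eqref{back}, rule (R3) removes measure at most
\[
3^D\varepsilon_12^{-\varepsilon N}\le\tfrac13(1-2^{-\varepsilon})|K_{N-1}| .
\]
For each $m$ there is at most one $e$ with $T(e,m)=N$. So Lemmas \ref{R1} and \ref{R2} give
\[
1-\frac{|K_N|}{|K_{N-1}|}\le O\Big(\sum_{m\ge m_0}2^{-\sigma m/4}\Big)+O\big(2^{(q+1)m_0-\sigma r/2}\big)+\tfrac13(1-2^{-\varepsilon}).
\]
Choose $m_0$ and then $r$ so large that the right-hand side is at most $1-2^{-\varepsilon}$. This choice does not depend on $N$, so \eqref{ind} is proved.

The sets $K_N$ are therefore non-empty, compact and nested. Let $x$ be a common point. By (R2), $\dist(\pi_\alpha(x),Z_\alpha)>2^{-e-r}$ for all $e\ge e_0$ and $\alpha\in J(e)$, so $x\in\Bad^*$. By (R3), $x$ lies in no member of $\mathcal G$. This is a contradiction. Hence $\dim\Bad^*\ge D-\varepsilon$ for all small $\varepsilon$, which proves Theorem \ref{gen}. \qed

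\section{Applications}

\subsection{Lattices avoiding thin sets}\label{lattices}

Let $d\ge3$, and let $\mu$ be the invariant probability measure on the space of unimodular lattices in $\R^d$. Write $\Lambda_{\rm pr}$ for the set of primitive vectors of a lattice $\Lambda$. We use the mean value formulae of Siegel \cite{Si} and Rogers \cite{Ro}. For non-negative Borel functions $h$ on $\R^d$ and $\Phi$ on $\R^d\times\R^d$, they state that
\begin{equation}\label{rogers}
\int\sum_{y\in\Lambda_{\rm pr}}h(y)\,d\mu=\frac1{\zeta(d)}\int h,\qquad
\int\sum_{\substack{y,y'\in\Lambda_{\rm pr}\\ y'\ne\pm y}}\Phi(y,y')\,d\mu=\frac1{\zeta(d)^2}\iint\Phi .
\end{equation}
In particular, if $h$ is bounded and has compact support, then $\sum_{y\in\Lambda_{\rm pr}}h(y)$ has variance at most $2\int h^2$.

Let $\mathcal P_j$ be the set of primitive $u\in\Z^d$ with $2^j\le|u|<2^{j+1}$.

\begin{thm}\label{thin}
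Let $d\ge3$, $w\ge1$ and $e_j:=\lfloor wj\rfloor$. For all large $j$, let $Z_j=-Z_j$ be non-empty subsets of $\R^d$ that satisfy {\rm(B*)} with $q=d$. Suppose also that
\begin{equation}\label{vol}
\big|Z_j^{(2^{-e_j})}\cap B(z,\rho)\big|\le A\rho^{1+\sigma}2^{-dj}\qquad(z\in\R^d,\ 2^{-e_j}\le\rho\le1).
\end{equation}
Then the set of $g\in\SL_d(\R)$ such that
\[
\liminf_{j\to\infty}\ \min_{u\in\mathcal P_j}\ 2^{wj}\dist(2^{-j}gu,Z_j)>0
\]
is thick.
\end{thm}

\begin{proof}
Let $D:=d^2-1$. Let $x\mapsto g(x)$ be a smooth embedding of a neighbourhood of $\overline U$ into a given open subset of $\SL_d(\R)$. The image of Lebesgue measure on $U$ under $x\mapsto g(x)\Z^d$ is at most a constant times $\mu$.

For large $j$, let $J(e_j)$ contain one vector from each pair $\pm u$ in $\mathcal P_j$. Let all other sets $J(e)$ be empty. For $u\in J(e_j)$ put
\[
\pi_u(x):=2^{-j}g(x)u,\qquad Z_u:=Z_j .
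\]
All the points $\pi_u(x)$ lie in a fixed compact annulus $\mathcal A\subset\R^d\setminus\{0\}$. Let $v_u$ be the matrix $uu^T/|u|^2$, moved into $[0,1)^{d^2}$ by a fixed similarity. Then $\theta_{uu'}$ is comparable to the sine of the angle between $g(x)u$ and $g(x)u'$. Conditions (A*) and (B*) are immediate.

\smallskip\noindent\emph{Condition (C*).}
Let $y=\pi_u(x)$ and $y'=\pi_{u'}(x)$. The tangent vectors at $g$ have the form $Yg$ with $\operatorname{tr}Y=0$, and the derivative of $(\pi_u,\pi_{u'})$ along $Yg$ is $(Yy,Yy')$.

Given $b,b'\in\R^d$, define $Y$ on the span of $y$ and $y'$ by $Yy=b$ and $Yy'=b'$. The orthogonal complement of this span is non-zero because $d\ge3$. Let $Y$ act on it as the scalar that makes the trace vanish. Then $\|Y\|\ll(|b|+|b'|)/\theta_{uu'}$. This gives the first part of (C*). The second part is proved in the same way with a single vector.

\smallskip\noindent\emph{Condition (D*).}
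Let $e=e_j$, $k\le e/4$ and $e/2\le n\le e$. Put
\[
h(y):=\big(1_{\mathcal A}\cdot(1_{E}*\kappa_n)\big)(2^{-j}y),\qquad\text{where } E:=Z_j^{(2^{-e})}.
\]
The bound \eqref{vol} holds for every centre $z$, so it also bounds the integral of $1_E*\kappa_n$ over $B(z,\rho)$. Let $\mathcal C$ be a double cone of aperture $O(2^{-k})$. Its intersection with $\mathcal A$ is covered by $O(2^k)$ balls of radius $2^{-k}$. Hence
\begin{equation}\label{cone}
\int_{\mathcal C}h\ll2^{-\sigma k},\qquad\text{and in particular}\quad\int h\ll1 .
\end{equation}
By Lemma \ref{basic}(iii), whose proof applies at every point of $\R^q$, we also have $\int h^2\ll2^{-\sigma(e-n)}$.

Divide $U$ into $O(2^{Dk})$ boxes of side $2^{-k}$. Let $C$ be a cell of order $k$. As $x$ runs over one box, the vectors $g(x)u$ with $v_u\in C$ stay in a single cone $\mathcal C$ as above. On this box, $F_{C,n}(x)$ is at most the sum of $h1_{\mathcal C}$ over the primitive vectors of $g(x)\Z^d$.

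With respect to $\mu$, this sum has mean $O(2^{-\sigma k})$ and variance $O(2^{-\sigma(e-n)})$. Apply Chebyshev's inequality and sum over the boxes. For a large enough constant $A'$, we get
\[
|\{F_{C,n}>A'2^{-\sigma k}\}|\ll2^{(D+2)k-\sigma(e-n)} .
\]

\smallskip\noindent\emph{Condition (E*).}
Let $\Phi(y,y'):=h(y)h(y')$ if the sine of the angle between $y$ and $y'$ is $O(2^{-k})$, and $\Phi(y,y'):=0$ otherwise. By \eqref{rogers} and \eqref{cone}, the integral in (E*) is $\ll\iint\Phi\ll2^{-\sigma k}$.

\smallskip
After enlarging $A$, all the conditions hold with $\omega$ constant. The result follows from Theorem \ref{gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $w:=w_1$ is the largest weight, so that $w\ge d/\ell>1$. Fix a relatively compact open set $O\subset\SL_d(\R)$. Choose a compact annulus $\mathcal A'$ whose interior contains the closure of the set of points $2^{-j}gu$ with $g\in O$ and $u\in\mathcal P_j$. Let $Z_j:=Z_j'\cup(-Z_j')$, where
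\[
Z_j':=\{y\in\mathcal A':\ f_1(y)=0,\ \ |f_i(y)|\le2^{-w_ij}\ \ (2\le i\le\ell)\}.
\]

By (A), a neighbourhood of $V\cap\mathcal A'$ is covered by finitely many bi-Lipschitz charts in which $f_1,\dots,f_\ell$ are the first $\ell$ coordinates. For large $j$ the set $Z_j'$ lies well inside this neighbourhood. In each chart it is contained in a coordinate hyperplane, so (B*) holds with $\sigma=1$.

On the $2^{-e_j}$-neighbourhood of $Z'_j$ we have $|f_i|\ll2^{-w_ij}$ for every $i$. By \eqref{crit} and (B), the left-hand side of \eqref{vol} is therefore
\[
\ll\rho^{\,d-\ell}\,2^{-j\sum w_i}\le\rho^2\,2^{-dj}.
\]
Thus Theorem \ref{thin} applies. Let $g\in O$ belong to the set that it provides.

Let $j$ be large, let $u\in\mathcal P_j$, and put $y:=2^{-j}gu$. Suppose that $|f_i(y)|<c\,2^{-w_ij}$ for all $i$, where $c\le1$. Replacing the first coordinate of $y$ in a chart by zero gives a point of $Z_j$ within $O(c\,2^{-wj})$ of $y$. This is impossible if $c=c(g)$ is small. By homogeneity, the quantity
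\[
M(u):=\max_i|u|^{w_i-\nu_i}|f_i(gu)|
\]
is therefore bounded below by a positive constant for all but finitely many primitive $u$.

Now discard those $g$ for which $gu\in V$ for some integer vector $u$. They form a countable union of $C^1$ submanifolds of codimension $\ell$, so the dimension is unchanged. For the remaining $g$, the infimum of $M(u)$ over all primitive $u$ is positive. Finally, $M(au)\ge M(u)$ for every integer $a\ge1$. Hence $g\in\Bad(f,\mathbf w)$.
\end{proof}

\subsection{Star bodies with fractal asymptotes}

Theorem \ref{thin} does not require the sets $Z_j$ to be smooth. A compact set $K$ is \emph{$\delta$-regular} if it carries a measure that gives mass comparable to $\rho^\delta$ to each ball of radius $\rho\le1$ centred in $K$.

\begin{cor}
Let $d\ge3$ and $0<\delta<d-1$, and let $K\subset S^{d-1}$ be $\delta$-regular. Put $w:=d/(d-1-\delta)$. Then the set of $g\in\SL_d(\R)$ such that
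\[
\inf_{y\in g\Z^d\setminus\{0\}}|y|^{w}\dist(y/|y|,K)>0
\]
is thick.
\end{cor}

\begin{proof}
Choose $O$ and $\mathcal A'$ as in the preceding proof. For all $j$ take $Z_j=Z$, where $Z$ is the part of the double cone over $K$ that lies in $\mathcal A'$. For $\tau\le\rho\le1$, regularity gives
\[
|Z^{(\tau)}\cap B(z,\rho)|\ll\rho^{1+\delta}\tau^{d-1-\delta}.
\]
This yields (B*) and \eqref{vol} with $\sigma=\min\{1,\delta,d-1-\delta\}$. Apply Theorem \ref{thin}, and discard those $g$ for which $g\Z^d$ has a non-zero point on the cone over $K$. They form a set of codimension $d-1-\delta>0$. The proof now ends as before.
\end{proof}

In particular, the star body $\{y:|y|^w\dist(y/|y|,K)\le1\}$ has an admissible lattice. Its volume is infinite, so the Minkowski--Hlawka theorem does not apply to it.

\subsection{Rotations of the sphere}

We finish with an application to approximation by the points of a dense orbit; see \cite{GGN} for the almost everywhere theory of such problems.

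Let $p\equiv1\pmod4$ be prime. Let $\Sigma_j$ be the set of integer quaternions of norm $p^j$ whose real part is odd and positive. Let $\Gamma_j\subset\SO(3)$ be the set of corresponding rotations. We use the following facts from the work of Lubotzky, Phillips and Sarnak \cite{LPS}.

\begin{itemize}
\item The $p+1$ elements of $\Gamma_1$ are the free generators of a group $\Gamma$, together with their inverses. Write $|\gamma|$ for word length.
\item The set $\Sigma_j$ is in bijection with $\Gamma_j=\{\gamma:|\gamma|\le j,\ |\gamma|\equiv j\bmod2\}$. An element of length $j-2i$ corresponds to a quaternion divisible by $p^i$.
\item The operator $h\mapsto\sum_{\gamma\in\Gamma_j}h(\,\cdot\,\gamma)$ has norm at most $(j+1)p^{j/2}$ on the functions of mean zero in $L^2(\SO(3))$. The bound is stated in \cite{LPS} for $L^2(S^2)$, which contains the same irreducible representations.
\end{itemize}

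There are about $p^j$ words of length at most $j$. So the critical rate of approximation on $S^2$ is $p^{-|\gamma|/2}$.

\begin{thm}\label{rot}
The set
\[
\Big\{(x,y)\in S^2\times S^2:\ \inf_{\gamma\in\Gamma}\ p^{|\gamma|/2}\dist(\gamma x,y)>0\Big\}
\]
has Hausdorff dimension $4$.
\end{thm}

\begin{proof}
Regard $U=(-1,2)^4$ as a subset of $\mathbb C^2$. To $(z,w)\in U$ attach the vectors $\xi=(z,1)$ and $\zeta=(w,1)$, and the points $x=[\xi]$ and $y=[\zeta]$ of $\mathbb P^1(\mathbb C)=S^2$.

Write $N:=p^j$ and $e_j:=\lfloor\frac12\log_2N\rfloor$. Let $J(e_j):=\Gamma_j$, and let all other sets $J(e)$ be empty. Lift each $\gamma$ to $\mathrm{SU}(2)$ and put
\[
\pi_\gamma(z,w):=\det(\gamma\xi,\zeta)\in\mathbb C=\R^2,\qquad Z_\gamma:=\{0\}.
\]
Then $|\pi_\gamma|\asymp\dist(\gamma x,y)$. Let $v_\gamma$ be the matrix of the rotation $\gamma$, moved into $[0,1)^9$ by a fixed similarity. Then $\theta:=\theta_{\gamma\gamma'}$ is comparable to the angle of $\gamma^{-1}\gamma'$. It is also comparable to $\|\gamma-\gamma'\|\,\|\gamma+\gamma'\|$, computed with the lifts. Conditions (A*) and (B*) hold with $\sigma=1$.

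\smallskip\noindent\emph{Condition (C*).}
Let $\iota=(1,0)$ and $\pi=\pi_\gamma$. Write
\[
\gamma\xi=\lambda\zeta+\pi\iota,\qquad\gamma\iota=\nu\zeta+\mu\iota .
\]
Then $\partial_z\pi=\mu$, $\partial_w\pi=-\lambda$ and $\mu\lambda-\nu\pi=1$. All these quantities are bounded, so $|\pi|+|\lambda|\gg1$. This is the second part of (C*).

Use primes for the quantities attached to $\gamma'$. The complex Jacobian $\mathcal J=\lambda\mu'-\mu\lambda'$ of $(\pi,\pi')$ satisfies
\[
\lambda\lambda'\mathcal J=\lambda^2-\lambda'^2+O(|\pi|+|\pi'|).
\]
The matrices $\gamma\pm\gamma'$ are scalar multiples of unitary matrices. Applying them to $\xi$ gives
\[
\|\gamma\pm\gamma'\|\ll|\lambda\pm\lambda'|+|\pi|+|\pi'| .
\]
Multiplying these two inequalities, we get $\theta\ll|\mathcal J|+|\pi|+|\pi'|$. Since $s(d(\pi,\pi'))\gg|\mathcal J|$, the first part of (C*) follows.

\smallskip\noindent\emph{Condition (D*).}
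Let $e=e_j$ and $m:=e-n$. For some constant $c>0$,
\begin{equation}\label{phirot}
\phi_{\gamma,n}\ll2^{-2m}\exp\big(-c2^n\dist(\gamma x,y)\big).
\end{equation}
Fix $x$, a cell $C$ of order $k$, and a cap $\mathcal B$ of radius $2^{-k}$ with centre $y_0$. Let $\mathcal W$ be the set of rotations through an angle at most $2^{1-k}$. The products $a\gamma$ with $a\in\mathcal W$ and $v_\gamma\in C$ lie in a ball $C^+\subset\SO(3)$ of radius $O(2^{-k})$. Put
\[
h(g):=2^{-2m}\exp\big(-c2^n\dist(gx,y_0)\big)\,1_{C^+}(g).
\]
By \eqref{phirot}, $F_{C,n}(x,a^{-1}y_0)\ll\sum_{\gamma\in\Gamma_j}h(a\gamma)$ for $a\in\mathcal W$.

Each fibre of $g\mapsto gx$ meets $C^+$ in a set of length $O(2^{-k})$. Hence $\int h\ll2^{-k}/N$ and $\int h^2\ll2^{-2m}/N$. As a function of $a\in\SO(3)$, the sum $\sum_\gamma h(a\gamma)$ therefore has mean $O(2^{-k})$. By the operator bound above, its variance is $O(j^22^{-2m})$. So it exceeds its mean by $2^{-k}$ only on a set of measure $\ll j^22^{2k-2m}$.

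If $Y\subset\mathcal B$, then the set of $a\in\mathcal W$ with $a^{-1}y_0\in Y$ has measure $\gg2^{-k}|Y|$. Sum over $O(2^{2k})$ caps and integrate over $x$. For large enough $A$, we get
\[
|\{F_{C,n}>A2^{-k}\}|\ll j^2\,2^{5k-2m}.
\]

\smallskip\noindent\emph{Condition (E*).}
The distance from $\gamma x$ to $\gamma'x$ is $\gg\theta$ times the distance from $x$ to the axis of $\gamma^{-1}\gamma'$. Using \eqref{phirot} and integrating first in $y$ and then in $x$, we find that
\[
\int_U\phi_{\gamma,n}\phi_{\gamma',n}\ll2^{-4m}\,2^{-2n}(2^n\theta)^{-2}\ll N^{-2}\theta^{-2}.
\]

For $\gamma\ne\gamma'$, the rotation $\gamma^{-1}\gamma'$ corresponds to a quaternion in $\Sigma_{2j}$. Write its real part as $N-u$, where $1\le u<N$. Its imaginary part has squared length $u(2N-u)$, so $\theta^2\asymp u/N$. By the classical bound $M^{1/2+o(1)}$ for the number of representations of $M$ as a sum of three squares, each $u$ arises from at most $N^{o(1)}(Nu)^{1/2}$ quaternions.

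Suppose that $|\gamma^{-1}\gamma'|=2j-2i$. Then $p^i$ divides $\gcd(u,N)$. In the Cayley tree of $\Gamma$, the vertex $\gamma^{-1}$ is within distance $j$ of both $1$ and $\gamma^{-1}\gamma'$. It is therefore within distance $i$ of their midpoint. So each value of $\gamma^{-1}\gamma'$ arises from $O(p^i)$ pairs.

Altogether, the integral in (E*) is
\[
\ll N^{-2+o(1)}\sum_{u\ll N2^{-2k}}\frac Nu\,(Nu)^{1/2}\gcd(u,N)\ll N^{o(1)}2^{-k}.
\]
Here we used $\sum_{u\le X}u^{-1/2}\gcd(u,p^j)\le2(j+1)X^{1/2}$.

\smallskip
Thus Theorem \ref{gen} applies and gives $\dim\Bad^*=4$. Remove the countably many graphs $y=\gamma x$, each of dimension $2$. Every remaining point of $\Bad^*$ gives a pair in the set of the theorem, because $\gamma\in\Gamma_{|\gamma|}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} J. An, L. Guan and D. Kleinbock, Nondense orbits on homogeneous spaces and applications to geometry and number theory, \emph{Ergodic Theory Dynam. Systems} 42 (2022), 1327--1372.

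\bibitem{AM} J. S. Athreya and G. A. Margulis, Values of random polynomials at integer points, \emph{J. Mod. Dyn.} 12 (2018), 9--16.

\bibitem{BV} D. Badziahin and S. Velani, Multiplicatively badly approximable numbers and generalised Cantor sets, \emph{Adv. Math.} 228 (2011), 2766--2796.

\bibitem{Co} A. C\'ordoba, The Kakeya maximal function and the spherical summation multipliers, \emph{Amer. J. Math.} 99 (1977), 1--22.

\bibitem{GGN} A. Ghosh, A. Gorodnik and A. Nevo, Best possible rates of distribution of dense lattice orbits in homogeneous spaces, \emph{J. Reine Angew. Math.} 745 (2018), 155--188.

\bibitem{KY} D. Kelmer and S. Yu, Values of random polynomials in shrinking targets, \emph{Trans. Amer. Math. Soc.} 373 (2020), 8677--8695.

\bibitem{KS} D. Kleinbock and M. Skenderi, Khintchine-type theorems for values of subhomogeneous functions at integer points, \emph{Monatsh. Math.} 194 (2021), 523--554; arXiv:1910.02067.

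\bibitem{KW10} D. Kleinbock and B. Weiss, Modified Schmidt games and Diophantine approximation with weights, \emph{Adv. Math.} 223 (2010), 1276--1298.

\bibitem{KW15} D. Kleinbock and B. Weiss, Values of binary quadratic forms at integer points and Schmidt games, \emph{Contemp. Math.} 631 (2015), 77--92.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Hecke operators and distributing points on the sphere I, II, \emph{Comm. Pure Appl. Math.} 39 (1986), S149--S186; 40 (1987), 401--420.

\bibitem{PS} Y. Peres and W. Schlag, Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation, \emph{Bull. Lond. Math. Soc.} 42 (2010), 295--300.

\bibitem{Ro} C. A. Rogers, Mean values over the space of lattices, \emph{Acta Math.} 94 (1955), 249--287.

\bibitem{S60} W. M. Schmidt, A metrical theorem in geometry of numbers, \emph{Trans. Amer. Math. Soc.} 95 (1960), 516--529.

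\bibitem{S69} W. M. Schmidt, Badly approximable systems of linear forms, \emph{J. Number Theory} 1 (1969), 139--154.

\bibitem{Si} C. L. Siegel, A mean value theorem in geometry of numbers, \emph{Ann. of Math.} 46 (1945), 340--347.

\end{thebibliography}

\end{document}
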